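\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\uu}{\mathfrak u}
\newcommand{\G}{\mathcal G}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dimv}{\operatorname{\underline{dim}}}

\title{Acyclic cluster monomials are generalized minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The coordinate ring of a Coxeter double Bruhat cell in a symmetrizable Kac--Moody group is an acyclic cluster algebra. We prove that each of its cluster monomials is the restriction of a principal generalized minor, taken in any integrable representation in which the $\mathbf g$-vector is the weight of an extremal vector. This settles a conjecture of Rupel, Stella and Williams, who proved the statement for $\mathbf g$-vectors in the doubled Cambrian fan. The proof is a reflection recursion, resembling Mou's recursion for locally free $F$-polynomials, which is available at every vertex of every seed.
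\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cluster monomials of Fomin and Zelevinsky \cite{FZ02} are produced by a recursion, and one would like to describe them without it. For acyclic cluster algebras there are two kinds of description. One counts subrepresentations of representations of a quiver, as in the Caldero--Chapoton formula and its locally free version \cite{GLS,Mou}. The other uses matrix coefficients of representations of a group.

The second kind goes back to Yang and Zelevinsky \cite{YZ}. They showed that in finite type the cluster variables are principal generalized minors, restricted to a Coxeter double Bruhat cell. Rupel, Stella and Williams \cite{RSW1} extended this to the preprojective and postinjective cluster variables of every acyclic type, using highest and lowest weight modules. They found that regular cluster variables in certain affine types are minors of modules which are neither highest nor lowest weight, and conjectured that this is a general phenomenon. In \cite{RSW2} they proved it for all cluster monomials whose $\mathbf g$-vector lies in the doubled Cambrian fan of Reading and Speyer \cite{RS}. That covers the finite and affine types. To our knowledge, the remaining cluster monomials of wild type have been out of reach.

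In this paper we remove the restriction. Our main results are the following.
\begin{enumerate}
\item In every symmetrizable type, every cluster monomial on a Coxeter double Bruhat cell is a principal generalized minor. The module and the extremal vector may be chosen arbitrarily.
\item More precisely, each coefficient of the $F$-polynomial of a cluster monomial is the eigenvalue, on the extremal vector, of an explicit monomial in the Chevalley generators.
\end{enumerate}

We now state them in detail.

\subsection{$F$-polynomials and extremal vectors}
Let $C=(c_{ij})$ be an $n\times n$ generalized Cartan matrix, and let $D=\operatorname{diag}(d_1,\dots,d_n)$ be a matrix with positive integer $d_i$ such that $DC$ is symmetric. Define $B=(b_{ij})$ by
\[
b_{ii}=0,\qquad b_{ij}=-c_{ij}\quad (i<j),\qquad b_{ij}=c_{ij}\quad (i>j).
\]
Every acyclic skew-symmetrizable matrix has this form after renumbering. We use $\mathbf c$-vectors, $\mathbf g$-vectors and $F$-polynomials with respect to the initial matrix $B$, as in \cite{FZ07}.

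Let $\g=\n_-\oplus\h\oplus\n_+$ be the complex Kac--Moody algebra of $C$ \cite{Kac}. It has Chevalley generators $e_i,f_i$, linearly independent simple roots $\alpha_i$, and coroots with $\alpha_j(\alpha_i^\vee)=c_{ij}$. We write $e_i^{(r)}=e_i^r/r!$ and $f_i^{(r)}=f_i^r/r!$. A nonzero vector $v$ of weight $\lambda$ in an integrable $\g$-module is \emph{extremal} if
\[
\g_\beta v=0\quad\text{for every real root $\beta$ with $\lambda(\beta^\vee)\geq 0$}.
\]
This is Kashiwara's notion. His extremal weight modules \cite{Kas}, specialized at $q=1$, provide such a vector for every integral weight.

\begin{theorem}[see Theorem \ref{thm:main}]\label{thm:intro}
Suppose that $(\lambda(\alpha_i^\vee))_{i=1}^n$ is the $\mathbf g$-vector of a cluster monomial with $F$-polynomial $F$. Then for every extremal vector $v$ of weight $\lambda$ in an integrable $\g$-module,
\begin{equation}\label{eq:main}
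\sum_{\mathbf r\in\mathbb N^n} y_1^{r_1}\cdots y_n^{r_n}\;
f_1^{(r_1)}\cdots f_n^{(r_n)}\,e_n^{(r_n)}\cdots e_1^{(r_1)}\,v
=F(y_1,\dots,y_n)\,v .
\end{equation}
\end{theorem}

No assumption is made on the dimension of the weight space containing $v$. It is part of the assertion that the left side is a multiple of $v$.

\begin{example}\label{ex:wild}
Take $n=3$ and $c_{ij}=-2$ for all $i\neq j$. Mutating at $2$, then $1$, then $3$ gives a cluster variable with $\mathbf g$-vector $(-6,0,35)$ and
\[
F=\bigl(1+y_1(1+y_2)^2\bigr)^6+y_1^6y_2^2y_3(1+y_2)^{10}.
\]
Here $(\lambda,\lambda)=105$, whereas every dominant weight has nonpositive square length. So $\lambda$ lies neither in the Tits cone nor in its negative, and it is not an extremal weight of any integrable highest or lowest weight module. The theorem says, for instance, that the terms of \eqref{eq:main} with $r_1<6$ and $r_3>0$ all vanish.
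\end{example}

\subsection{Generalized minors}
Let $G$ be the Kac--Moody group of $[\g,\g]$, and let $c=s_1\cdots s_n$. The coordinate ring of the double Bruhat cell $G^{c,c^{-1}}$ is the cluster algebra of $B$ with doubled principal coefficients \cite{RSW1,RSW2}. Let $v$ be an extremal vector of weight $\lambda$ in an integrable module $V$. Choose a linear form $\varphi$ on $V$ with $\varphi(v)=1$ which vanishes on all weight spaces other than $V_\lambda$. The function $\Delta_\lambda(x)=\varphi(xv)$ on $G$ is a \emph{principal generalized minor}.

\begin{theorem}[Theorem \ref{thm:minor}]\label{thm:intro minor}
If $(\lambda(\alpha_i^\vee))_{i=1}^n$ is the $\mathbf g$-vector of a cluster monomial, then the restriction of $\Delta_\lambda$ to $G^{c,c^{-1}}$ is that cluster monomial, for every choice of $V$, $v$ and $\varphi$.
\end{theorem}

Some hypothesis on $\lambda$ is needed. For other weights the restricted minor depends on $V$ already in type $A_1^{(1)}$ \cite{RSW2}.

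\subsection{The recursion}
The proof resembles an argument of Mou \cite{Mou}. To compare the $F$-polynomial of a locally free module with that of its reflection at a sink $k$, he fixes all data away from $k$ and examines what remains. This is a variety of free submodules, which he shows to be a tower of affine space bundles over an ordinary Grassmannian. Euler characteristics do not see the affine spaces. A reflection therefore contributes only a power of $1+y_k$ and a substitution in the other variables, and the resulting recursion is mutation.

We work inside the group. The left side of \eqref{eq:main} is a weight component of $A^*Av$, where $A$ is a product of exponentials of the $e_i$ and $*$ is transposition. At each mutation we multiply $A$ on the left by a rotation in the copy of $\mathrm{SL}_2$ attached to a $\mathbf c$-vector. This does not change $A^*A$. The rotation produces the binomial and the substitution of Mou's recursion, together with unipotent error terms (Proposition \ref{prop:key}). These play the role of his affine spaces. We never compute them, but we show that they fix the extremal vector.

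The recursion in \cite{Mou} requires a sink or a source. Ours does not, because we keep track of two flags, one modulo each of the two opposite Borel subgroups. At the end of the path the two flags together control the error terms.

\subsection{Other related work}
Reflection recursions for Caldero--Chapoton functions appear earlier in \cite{CZ}. A recent representation-theoretic treatment of skew-symmetrizable cluster characters is \cite{Fei}. Computing generalized minors by refactorizing products of root subgroups is a method of \cite{FZ99,YZ,RSW2}. The identity in Proposition \ref{prop:reflection} has the shape of the rule by which Stokes matrices change when a ray is crossed; compare \cite{Boa,BTL}.

Besides standard facts on Kac--Moody algebras and cluster combinatorics, we use two published results. They are the description of $\mathbf c$-vectors by Speyer and Thomas \cite{ST} and the Hall Lie algebra realization of $\g$ by Peng and Xiao \cite{PX}. We do not use the earlier cases of Theorem \ref{thm:intro minor}, and we do not treat its quantum analogue.

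\subsection{Organization}
Section \ref{sec:c} collects what we need about $\mathbf c$-vectors. In Section \ref{sec:refl} we attach a group element to each seed and study it under mutation. Section \ref{sec:key} contains the key recursion. Theorems \ref{thm:intro} and \ref{thm:intro minor} are proved in Sections \ref{sec:extremal} and \ref{sec:cell}.

\section{The \texorpdfstring{$\mathbf c$}{c}-vectors as roots}\label{sec:c}

\subsection{}
Let $Q=\bigoplus_i\mathbb Z\alpha_i$, with the invariant form $(\alpha_i,\alpha_j)=d_ic_{ij}$. Define the Euler form on $Q$ by
\[
\langle\alpha_i,\alpha_i\rangle=d_i,\qquad
\langle\alpha_i,\alpha_j\rangle=0\quad(i<j),\qquad
\langle\alpha_i,\alpha_j\rangle=d_ic_{ij}\quad(i>j).
\]
Then $(\mu,\nu)=\langle\mu,\nu\rangle+\langle\nu,\mu\rangle$. Over any finite field there is a finite-dimensional hereditary algebra whose Grothendieck group, with the form $\dim\Hom-\dim\Ext^1$, is $(Q,\langle-,-\rangle)$. We say that such an algebra is \emph{of our type}. A sequence of exceptional modules is \emph{exceptional} if $\Hom(X',X)=\Ext^1(X',X)=0$ whenever $X$ precedes $X'$.

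Let $t$ be a vertex of the $n$-regular tree, with initial vertex $t_0$. Write $B^t=(b^t_{ij})$ for the exchange matrix at $t$ and $F_{j;t}$ for the $F$-polynomials. We regard the $\mathbf c$-vectors as elements $\beta_{j;t}\in Q$, and the $\mathbf g$-vectors as integral linear forms $g_{j;t}$ on the coroot lattice. Put
\[
Y_{j;t}=y^{\beta_{j;t}}\prod_iF_{i;t}^{\,b^t_{ij}}.
\]
We omit $t$ when it is clear.

\begin{proposition}[{\cite{ST,NZ,FZ07}}]\label{prop:facts}
For every $t$ the following hold.
\begin{enumerate}
\item[(a)] The $\beta_j$ are real roots with $\langle\beta_j,\beta_j\rangle=d_j$, and they form a basis of $Q$. If $\beta_i$ and $\beta_j$ are distinct and have the same sign, then $(\beta_i,\beta_j)\leq0$.
\item[(b)] Every hereditary algebra of our type has exceptional modules $X_j$ with $\dimv X_j=\pm\beta_j$. They can be arranged in an exceptional sequence in which those with negative $\beta_j$ come first.
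\item[(c)] We have $g_i(\beta_j^\vee)=\delta_{ij}$ and $d_ib_{ij}^t=\langle\beta_i,\beta_j\rangle-\langle\beta_j,\beta_i\rangle$. Each $F_j$ has constant term $1$.
\item[(d)] Suppose that $\beta_k$ is positive, and use primes for the data at the vertex $t'$ joined to $t$ in direction $k$. Then
\begin{gather*}
\beta_k'=-\beta_k,\qquad Y_k'=Y_k^{-1},\qquad g_k'=-g_k+\sum_i[-b^t_{ik}]_+g_i,\\
F_k'=(1+Y_k)F_k^{-1}\prod_iF_i^{[-b^t_{ik}]_+}.
\end{gather*}
For $j\neq k$ we have $g_j'=g_j$, $F_j'=F_j$, and
\[
\beta_j'=\beta_j+[b^t_{kj}]_+\beta_k,\qquad
Y_j'=Y_jY_k^{[b^t_{kj}]_+}(1+Y_k)^{-b^t_{kj}}.
\]
\end{enumerate}
\end{proposition}

Parts (a) and (b) are due to Speyer and Thomas. Parts (c) and (d) are the standard consequences of sign-coherence.

Call an ordering of the $\mathbf c$-vectors at $t$ \emph{admissible} if $\langle\gamma',\gamma\rangle=0$ whenever $\gamma$ precedes $\gamma'$. By (b) there is an admissible ordering with the negative vectors first. In particular
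\begin{equation}\label{eq:posneg}
\langle\beta,\gamma\rangle=0\quad\text{for $\mathbf c$-vectors $\beta>0$ and $\gamma<0$ at $t$}.
\end{equation}

\begin{lemma}\label{lem:commute}
Let $i\neq j$ and $\epsilon=\pm1$. If $\epsilon(\beta_i,\beta_j)\geq0$, then $[\g_{\beta_i},\g_{\epsilon\beta_j}]=0$.
\end{lemma}

\begin{proof}
The vector $\delta=\beta_i+\epsilon\beta_j$ satisfies $(\delta,\delta)>(\beta_i,\beta_i)>0$. If it were a root, it would be real, and $\delta^\vee$ would lie in the coroot lattice. But then $g_i(\delta^\vee)=(\beta_i,\beta_i)/(\delta,\delta)$ would be an integer strictly between $0$ and $1$.
\end{proof}

\subsection{}
Let $\uu_t\subset\g$ be the Lie subalgebra generated by $\g_{\beta_1},\dots,\g_{\beta_n}$. Its weights are roots, and they lie in the monoid $\sigma_t=\sum_j\mathbb N\beta_j$.

\begin{lemma}\label{lem:signs}
Let $\mu$ be a weight of $\uu_t$.
\begin{enumerate}
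\item If $\mu$ is positive, then $\langle\mu,\gamma\rangle\geq0$ for every negative $\mathbf c$-vector $\gamma$ at $t$.
\item If $\mu$ is negative, then $\langle\beta,\mu\rangle\geq0$ for every positive $\mathbf c$-vector $\beta$ at $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We recall the theorem of Peng and Xiao \cite{PX}. Let $\Lambda$ be a hereditary algebra of our type over $\mathbb F_q$, and let $\mathcal R=D^b(\Lambda)/[2]$ be its root category. They define a $Q$-graded Lie algebra over $\mathbb Z/(q-1)$, spanned by a Cartan part and by symbols $u_X$ for the indecomposable objects $X$ of $\mathcal R$. If $X'\not\cong X[1]$, then $[u_X,u_{X'}]$ is a combination of the $u_L$ for which there is a triangle
\[
X\to L\to X'\to X[1]\qquad\text{or}\qquad X'\to L\to X\to X'[1].
\]
They take the product of these Lie algebras over an infinite family of scalar extensions of $\Lambda$, all of our type. Let $\mathfrak L$ be the Lie subring generated by the elements attached to the simple modules and their shifts. Their theorem gives a graded isomorphism $\mathfrak L\otimes\mathbb C\cong[\g,\g]$.

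Fix one algebra of the family, with modules $X_j$ as in Proposition \ref{prop:facts}(b). Put
\[
\mathcal S=\{K\mid\Hom(X_j,K)=0\text{ whenever }\beta_j>0\},\qquad
\mathcal T=\{T\mid\Hom(T,\mathcal S)=0\}.
\]
Both classes are closed under extensions. The class $\mathcal S$ is closed under submodules, and $\mathcal T$ under quotients. We have $X_j\in\mathcal T$ if $\beta_j>0$, and $X_j\in\mathcal S$ if $\beta_j<0$.

We claim that the $u_X$ with $X$ in $\mathcal T$ or $\mathcal S[1]$ span a Lie subalgebra. For two objects of $\mathcal T$, or two of $\mathcal S[1]$, the triangles come from short exact sequences, so $L$ is in the same class. Let $T\in\mathcal T$ and $K\in\mathcal S$. A triangle $K[1]\to L\to T\to K[2]$ splits, because its last map lies in $\Hom(T,K)=0$. A triangle $T\to L\to K[1]\to T[1]$ comes from a module map $\psi\colon K\to T$. Then $L\cong\operatorname{coker}\psi\oplus(\ker\psi)[1]$, with summands in $\mathcal T$ and $\mathcal S[1]$. This proves the claim.

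A real root is the dimension vector of exactly one indecomposable module \cite{DX}. Hence $\g_{\beta_j}$ is spanned by an element of $\mathfrak L$ each of whose components is a multiple of $u_{X_j}$ or $u_{X_j[1]}$, according to the sign of $\beta_j$. Some iterated bracket of these elements has degree $\mu$ and is nonzero, so it has a nonzero component. For the corresponding algebra, the claim gives $\mu=\dimv T$ with $T\in\mathcal T$ if $\mu>0$, and $\mu=-\dimv K$ with $K\in\mathcal S$ if $\mu<0$. Both assertions now follow from
\[
\langle\dimv T,-\dimv K\rangle=\dim\Ext^1(T,K)\geq0\qquad(T\in\mathcal T,\ K\in\mathcal S).\qedhere
\]
\end{proof}

\section{Reflections}\label{sec:refl}

In this section group elements are regarded as operators on integrable $\g$-modules, the adjoint module included. Let $*$ be the anti-automorphism of $U(\g)$ which fixes $\h$ and exchanges $e_i$ with $f_i$.

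\begin{definition}
A \emph{frame} at $t$ is a choice, for each $\mathbf c$-vector $\gamma$ at $t$, of a vector $E_\gamma\in\g_\gamma$ with $[E_\gamma,E_\gamma^*]=\gamma^\vee$. Given a frame, we put
\[
A_t=\prod_\gamma\exp(E_\gamma),
\]
with the factors written from left to right in an admissible ordering.
\end{definition}

Two admissible orderings differ by exchanges of adjacent vectors $\gamma,\gamma'$ with $\langle\gamma,\gamma'\rangle=\langle\gamma',\gamma\rangle=0$. By Lemma \ref{lem:commute}, the element $A_t$ does not depend on the ordering. At $t_0$ we use the frame $(e_i)$, so that $A_{t_0}=\exp(e_n)\cdots\exp(e_1)$.

\subsection{One mutation}\label{sec:edge}
Consider an edge of the tree, in direction $k$. Name its ends $t$ and $t'$ so that $\beta=\beta_{k;t}$ is positive. Put $d=d_k=\langle\beta,\beta\rangle$.

\begin{lemma}\label{lem:order}
There is an admissible ordering at $t$ of the form $(\Gamma_0,\Gamma_1,\beta,\Gamma_2)$, where $(\gamma,\beta)\geq0$ for $\gamma\in\Gamma_0$ and $(\gamma,\beta)\leq0$ for $\gamma\in\Gamma_1\cup\Gamma_2$. For any such ordering, $(\Gamma_0,-\beta,s_\beta\Gamma_1,\Gamma_2)$ is an admissible ordering of the $\mathbf c$-vectors at $t'$.
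\end{lemma}

\begin{proof}
Suppose that $\gamma=\beta_j$ satisfies $\langle\beta,\gamma\rangle=0$. Then $db^t_{kj}=-(\gamma,\beta)$. So mutation replaces $\gamma$ by $s_\beta\gamma$ if $(\gamma,\beta)\leq0$, and leaves it alone if $(\gamma,\beta)\geq0$. Suppose instead that $\langle\gamma,\beta\rangle=0$ and $(\gamma,\beta)\leq0$. Then $b^t_{kj}\leq0$, and $\gamma$ is left alone.

For distinct $\mathbf c$-vectors draw an arrow $\gamma\to\gamma'$ if $\langle\gamma,\gamma'\rangle\neq0$. The admissible orderings are the linear extensions of this directed graph, so the graph is acyclic at every seed. Let $\Gamma_0$ consist of the vectors from which there is a path, possibly of length zero, to some $\gamma\neq\beta$ with $(\gamma,\beta)>0$. Such a $\gamma$ is negative by Proposition \ref{prop:facts}(a). By \eqref{eq:posneg}, all vectors of $\Gamma_0$ are negative.

Assume that some vector of $\Gamma_0$ pairs negatively with $\beta$. Then there is a path $\gamma_0\to\dots\to\gamma_l$ in $\Gamma_0$ with $(\gamma_0,\beta)<0$ and $(\gamma_l,\beta)>0$. If it is as short as possible, then $(\gamma_i,\beta)=0$ for $0<i<l$. By \eqref{eq:posneg} we have $\langle\beta,\gamma_i\rangle=0$ for all $i$. So the $\mathbf c$-vectors at $t'$ include $-\beta$, $\gamma_1,\dots,\gamma_l$ and $s_\beta\gamma_0=\gamma_0+m\beta$, where $m>0$. They form a cycle
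\[
-\beta\to s_\beta\gamma_0\to\gamma_1\to\dots\to\gamma_l\to-\beta,
\]
because $\langle\beta,s_\beta\gamma_0\rangle=md$, $\langle s_\beta\gamma_0,\gamma_1\rangle=\langle\gamma_0,\gamma_1\rangle$ and $\langle\gamma_l,\beta\rangle>0$. This is a contradiction.

Since $\Gamma_0$ is closed under predecessors, some admissible ordering begins with it. Such an ordering has the required form.

The first paragraph of the proof identifies the $\mathbf c$-vectors at $t'$. For $\gamma\in\Gamma_1$ we have $s_\beta\gamma\in\gamma+\mathbb Z\beta$ and $\langle s_\beta\gamma,\beta\rangle=0$. Admissibility of the new ordering follows by bilinearity.
\end{proof}

Given a frame at $t$, write
\[
e=E_\beta,\qquad f=E_\beta^*,\qquad x_+(a)=\exp(ae),\qquad x_-(a)=\exp(af),
\]
and $\bar s=x_-(-1)x_+(1)x_-(-1)$. We obtain a frame at $t'$ by setting
\begin{equation}\label{eq:frames}
E'_{-\beta}=-f,\qquad
E'_{s_\beta\gamma}=\Ad(\bar s^{-1})E_\gamma\ \ (\gamma\in\Gamma_1),\qquad
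E'_\gamma=E_\gamma\ \ (\gamma\in\Gamma_0\cup\Gamma_2).
\end{equation}
The normalization is preserved because $\bar s^*=\bar s^{-1}$. This rule is a bijection between the frames at $t$ and those at $t'$. Starting from $t_0$, it gives a frame at every vertex of the tree, and we use these frames from now on.

\begin{proposition}\label{prop:reflection}
We have $A_t=x_+(1)\,A_{t'}\,x_-(1)$.
\end{proposition}

\begin{proof}
Write $A_t=Z_0Z_1x_+(1)Z_2$, where $Z_i$ is the product over $\Gamma_i$. By Lemma \ref{lem:commute}, $Z_0$ commutes with $x_+$, while $Z_1$ and $Z_2$ commute with $x_-$. The definition of $\bar s$ gives
\[
x_+(1)x_-(-1)=x_-(1)\bar s,\qquad x_+(-1)=x_-(-1)\bar s^{-1}x_-(-1).
\]
Therefore
\begin{align*}
x_+(-1)A_tx_-(-1)
&=Z_0\cdot x_+(-1)\,Z_1\,x_+(1)x_-(-1)\cdot Z_2\\
&=Z_0\cdot x_-(-1)\cdot\bar s^{-1}Z_1\bar s\cdot Z_2 .
\end{align*}
By Lemma \ref{lem:order} and \eqref{eq:frames}, this is $A_{t'}$.
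\end{proof}

\subsection{The two halves of $A_t$}
Define $P_t$ and $N_t$ by $P_{t_0}=A_{t_0}$, $N_{t_0}=1$, and the relations
\begin{equation}\label{eq:PN}
P_t=x_+(1)P_{t'},\qquad N_{t'}=x_-(1)N_t
\end{equation}
along each edge, with the ends named as in Section \ref{sec:edge}. Then $P_t$ is a finite product of exponentials of positive real root vectors, and $N_t$ is such a product for negative real roots. Proposition \ref{prop:reflection} gives
\begin{equation}\label{eq:gauss}
A_t=P_tN_t^{-1}.
\end{equation}
Expanding the exponentials, we write $P_t=\sum_{\mu}P_{t,\mu}$ and $N_t=\sum_{\mu}N_{t,-\mu}$. Here $\mu$ runs over $Q_+=\sum_i\mathbb N\alpha_i$, and $P_{t,\mu}\in U(\n_+)_\mu$, $N_{t,-\mu}\in U(\n_-)_{-\mu}$.

\begin{lemma}\label{lem:halves}
\begin{enumerate}
\item All nonzero homogeneous components of $P_t$ and $N_t$ have weight in $\sigma_t$.
\item Let $v$ be a weight vector of an integrable module, with $\g_\gamma v=0$ for all $\mathbf c$-vectors $\gamma$ at $t$. Then $P_{t,\mu}v=N_{t,-\mu}v=0$ for all $\mu\neq0$.
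\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v_0$ be the lowest weight vector of an irreducible integrable lowest weight module. By \eqref{eq:gauss} we have $P_tv_0=A_tv_0$. The operator $A_t$ changes weights by elements of $\sigma_t$, so $P_{t,\mu}v_0=0$ for $\mu\notin\sigma_t$. For a sufficiently antidominant lowest weight, the map $u\mapsto uv_0$ is injective on $U(\n_+)_\mu$ \cite[Corollary 10.4]{Kac}. Hence $P_{t,\mu}=0$. For $N_t$, apply $A_t^{-1}=N_tP_t^{-1}$ to highest weight vectors.

(2) We have $A_tv=v$, so $N_t^{-1}v=P_t^{-1}v$. The left side is $v$ plus vectors of lower weight, and the right side is $v$ plus vectors of higher weight. So both equal $v$. Now take the weight components of $P_tv=N_tv=v$.
\end{proof}

We return to the edge of Section \ref{sec:edge}. Choose $\xi,\xi'\in\h$ such that, for all $\mu\in Q$,
\[
\mu(\xi)=\langle\mu,\beta\rangle/d,\qquad \mu(\xi')=\langle\beta,\mu\rangle/d .
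\]
Then $\beta(\xi)=\beta(\xi')=1$ and $\mu(\xi+\xi')=\mu(\beta^\vee)$. The next lemma is the infinitesimal form of the recursion.

\begin{lemma}\label{lem:infinitesimal}
We have
\[
\Ad(P_{t'}^{-1})(\xi-f)\in\xi+\n_-,\qquad
\Ad(N_t^{-1})(\xi'+e)\in\xi'+\n_+ .
\]
\end{lemma}

\begin{proof}
Use an admissible ordering at $t'$ with the negative vectors first, and write $A_{t'}=Zx_-(-1)W$. Let $\uu^{\geq0}$ and $\uu^{>0}$ be the sums of the weight spaces of $\uu_{t'}$ on which $\xi$ is nonnegative and positive, respectively. Then $\uu^{>0}$ is an ideal of the subalgebra $\uu^{\geq0}$, and $[\uu^{\geq0},\xi]\subset\uu^{>0}$.

Let $\exp(E'_\gamma)$ be a factor of $Z$. Both $\gamma$ and $-\beta$ are negative, so $(\gamma,\beta)\geq0$. Also $\langle\beta,\gamma\rangle=0$. By Lemma \ref{lem:commute}, $E'_\gamma$ is a highest weight vector for the triple $(e,\beta^\vee,f)$, of weight $m=\gamma(\beta^\vee)=\gamma(\xi)$. Hence $\Ad(x_-(1))E'_\gamma$ is a sum of vectors of weights $\gamma-j\beta$ with $0\leq j\leq m$. They lie in $\uu^{\geq0}$, since $f\in\uu_{t'}$.

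So $Z'=x_-(1)Zx_-(-1)$ is a product of exponentials of elements of $\uu^{\geq0}$, and $\Ad(Z'^{-1})\xi\in\xi+\uu^{>0}$. The roots occurring in $W$ vanish on $\xi$, by admissibility. Thus $\Ad(W^{-1})$ preserves $\xi+\uu^{>0}$. Since $x_-(1)A_{t'}=Z'W$ and $\Ad(x_-(-1))\xi=\xi-f$, we obtain
\[
\Ad(A_{t'}^{-1})(\xi-f)\in\xi+\uu^{>0}.
\]
Lemma \ref{lem:signs}(1), applied at $t'$ with $\gamma=-\beta$, shows that $\uu^{>0}\subset\n_-$. Finally $P_{t'}^{-1}=N_{t'}^{-1}A_{t'}^{-1}$, and $\Ad(N_{t'}^{-1})$ preserves $\xi+\n_-$. This proves the first assertion.

For the second, write $A_t=Wx_+(1)Z$ in an admissible ordering at $t$ with the negative vectors first. Define $\uu^{\leq0}$ and $\uu^{<0}$ inside $\uu_t$ by the sign of $\xi'$. The roots occurring in $W$ vanish on $\xi'$. A root $\gamma$ occurring in $Z$ is positive, so $E_\gamma$ is a lowest weight vector of weight $\gamma(\beta^\vee)=\gamma(\xi')\leq0$. Hence $\Ad(x_+(1))E_\gamma\in\uu^{\leq0}$. As before,
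\[
\Ad(A_t)(\xi'+e)=\Ad\bigl(W\cdot x_+(1)Zx_+(-1)\bigr)\xi'\in\xi'+\uu^{<0}.
\]
By Lemma \ref{lem:signs}(2) we have $\uu^{<0}\subset\n_+$. Now apply $\Ad(P_t^{-1})$ and use \eqref{eq:gauss}.
\end{proof}

\section{The key recursion}\label{sec:key}

\subsection{Formal groups}
Let $R=\mathbb C[[u_1,\dots,u_n]]$, with maximal ideal $\m$. We set $y_i=u_i^2$. For a Lie subalgebra $\mathfrak a\subset\g$, define the group
\[
\G(\mathfrak a)=\Bigl\{\exp\Bigl(\sum_{\mathbf r\neq0}u^{\mathbf r}X_{\mathbf r}\Bigr)\Bigm|X_{\mathbf r}\in\mathfrak a\Bigr\}\subset U(\g)[[u]].
\]
It acts on $V[[u]]$ for every $\g$-module $V$. Suppose that $\mathfrak a$ is the direct sum, as a vector space, of two subalgebras $\mathfrak a_1$ and $\mathfrak a_2$. Then multiplication $\G(\mathfrak a_1)\times\G(\mathfrak a_2)\to\G(\mathfrak a)$ is bijective, as one sees order by order in $\m$. We write $\G=\G(\g)$ and $\G_\pm=\G(\n_\pm)$.

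For $z\in1+\m$ and $\eta\in\h$, put $z^\eta=\exp(\eta\log z)$. The group $\G(\h)$ normalizes $\G_\pm$. An element $h\in\G(\h)$ acts on vectors of weight $\lambda$ by a scalar $h^\lambda\in1+\m$.

A \emph{parameter} is a homomorphism $\mu\mapsto w^\mu$ from $Q$ to the multiplicative group of the fraction field of $R$, such that $w^{\alpha_i}\in u_i(1+\m)$ for all $i$. We define the parameter $wz^\eta$ by $\mu\mapsto w^\mu z^{\mu(\eta)}$. Put
\[
P_t(w)=\sum_{\mu\in Q_+}w^\mu P_{t,\mu}\in\G_+,\qquad
N_t(w)=\sum_{\mu\in Q_+}w^\mu N_{t,-\mu}\in\G_- .
\]
Then
\begin{equation}\label{eq:conj}
z^\eta P_t(w)z^{-\eta}=P_t(wz^\eta),\qquad z^\eta N_t(w)z^{-\eta}=N_t(wz^{-\eta}).
\end{equation}

By Proposition \ref{prop:facts}, there are a unique parameter $w_t$ and a unique element $h_t\in\G(\sum_i\mathbb C\alpha_i^\vee)$ such that
\begin{equation}\label{eq:wh}
w_t^{2\beta_{j;t}}=Y_{j;t},\qquad h_t^{2g_{j;t}}=F_{j;t}\qquad(1\leq j\leq n).
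\end{equation}

\subsection{The recursion}
\begin{proposition}\label{prop:key}
For every edge as in Section \ref{sec:edge} there is an element $\rho\in\G$ with $\rho^*\rho=1$ such that
\begin{align*}
\rho\,P_t(w_t)\,h_t\,\G_-&=P_{t'}(w_{t'})\,h_{t'}\,\G_-,\\
\rho\,N_t(w_t)\,h_t\,\G_+&=N_{t'}(w_{t'})\,h_{t'}\,\G_+ .
\end{align*}
\end{proposition}

\begin{proof}
Abbreviate $w=w_t$, and put
\[
p=w^\beta,\qquad z=1+p^2=1+Y_k,\qquad\tau=z^{-\beta^\vee/2},\qquad
\rho=x_-(p)\,\tau\,x_+(-p).
\]
The element $\rho$ belongs to the formal group of the triple $(e,\beta^\vee,f)$. In the standard representation of that triple it is the matrix
\[
\frac1{\sqrt{1+p^2}}\begin{pmatrix}1&-p\\p&1\end{pmatrix}.
\]
Hence $\rho^*\rho=1$.

\smallskip\noindent
\textbf{Step I.} We claim that
\begin{equation}\label{eq:mutation}
w_{t'}=wz^{(\xi-\xi')/2},\qquad h_{t'}=\tau h_t .
\end{equation}
By Proposition \ref{prop:facts}(c) we have $\beta_j(\xi-\xi')=-b^t_{kj}$ for all $j$. So the square of $wz^{(\xi-\xi')/2}$ takes the value $Y_k^{-1}$ on $\beta_k'$. For $j\neq k$ it takes the value $Y_jY_k^{[b^t_{kj}]_+}z^{-b^t_{kj}}$ on $\beta_j'$. These values are the $Y_j'$.

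Next, $g_j'(\beta^\vee)=-\delta_{jk}$. So $(\tau h_t)^{2g_j'}$ equals $F_j$ for $j\neq k$, and equals $zF_k^{-1}\prod_iF_i^{[-b^t_{ik}]_+}$ for $j=k$. These values are the $F_j'$, and the claim follows from \eqref{eq:wh}.

\smallskip\noindent
\textbf{Step II.} We claim that
\begin{align}
x_-(p/z)\,P_{t'}(w)\,\G_-&=P_{t'}(wz^\xi)\,\G_-,\label{eq:A}\\
x_+(-p)\,N_t(w)\,\G_+&=N_t(wz^{-\xi'})\,\G_+ .\label{eq:B}
\end{align}
The weight $\nu$ component of $P_{t'}(w)^{-1}(p\xi-f)P_{t'}(w)$ is $w^{\nu+\beta}$ times the weight $\nu$ component of $\Ad(P_{t'}^{-1})(\xi-f)$. Thus Lemma \ref{lem:infinitesimal} gives
\[
P_{t'}(w)^{-1}(p\xi-f)P_{t'}(w)\in p\xi+\n_-[[u]].
\]
Put $\ell=\log z$, so that $\ell/p\in\m$. Multiply by $\ell/p$ and exponentiate. Since $[\xi,f]=-f$, we have
\[
\exp\bigl(\ell\xi-(\ell/p)f\bigr)=x_-\bigl(-(1-z^{-1})/p\bigr)z^\xi=x_-(-p/z)\,z^\xi .
\]
We obtain $x_-(-p/z)z^\xi P_{t'}(w)\in P_{t'}(w)z^\xi\G_-$. By \eqref{eq:conj}, this is \eqref{eq:A}.

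In the same way,
\[
N_t(w)^{-1}(p\xi'+e)N_t(w)\in p\xi'+\n_+[[u]],\qquad
\exp\bigl(\ell\xi'+(\ell/p)e\bigr)=x_+(p)\,z^{\xi'}.
\]
Hence $x_+(p)z^{\xi'}N_t(w)\in N_t(w)z^{\xi'}\G_+$, which is \eqref{eq:B}.

\smallskip\noindent
\textbf{Step III.} By \eqref{eq:PN} we have $P_t(w)=x_+(p)P_{t'}(w)$. Also $x_-(p)\tau=\tau x_-(p/z)$. Using \eqref{eq:A}, we get
\[
\rho P_t(w)\G_-=\tau\,x_-(p/z)P_{t'}(w)\G_-=\tau P_{t'}(wz^\xi)\G_-=P_{t'}(w_{t'})\,\tau\,\G_- .
\]
The last equality follows from \eqref{eq:conj} and \eqref{eq:mutation}, because $\beta^\vee$ and $\xi+\xi'$ agree on $Q$. Using \eqref{eq:B} similarly,
\[
\rho N_t(w)\G_+=x_-(p)\,\tau N_t(wz^{-\xi'})\G_+=x_-(p)N_t(w_{t'})\,\tau\,\G_+ .
\]
Since $w_{t'}^\beta=p$, the relation \eqref{eq:PN} gives $x_-(p)N_t(w_{t'})=N_{t'}(w_{t'})$. Multiplying both identities on the right by $h_t$ finishes the proof.
\end{proof}

\begin{remark}
When $t=t_0$ and $b_{kj}\geq0$ for all $j$, the first formula in \eqref{eq:mutation} is the substitution $y_k\mapsto y_k^{-1}$, $y_j\mapsto y_jy_k^{b_{kj}}(1+y_k)^{-b_{kj}}$ of the sink recursion in \cite{Mou}. The factor $\tau^2$ corresponds to the power of $1+y_k$ there.
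\end{remark}

\section{Extremal vectors}\label{sec:extremal}

Put
\[
A=\exp(u_ne_n)\cdots\exp(u_1e_1)=P_{t_0}(w_{t_0}).
\]
For $v$ of weight $\lambda$, the left side of \eqref{eq:main} is the weight $\lambda$ component of $A^*Av$. This uses the linear independence of the simple roots.

\begin{lemma}\label{lem:two flags}
For every $t$ there is $M\in\G$ such that $M^*M=A^*A$ and
\[
M\in P_t(w_t)\,h_t\,\G_-\ \cap\ N_t(w_t)\,h_t\,\G_+ .
\]
\end{lemma}

\begin{proof}
At $t_0$ we have $h_{t_0}=1$ and $N_{t_0}=1$, so $M=A$ works. By Proposition \ref{prop:key}, an element $M$ works at $t$ if and only if $\rho M$ works at $t'$. So the statement passes along every edge in either direction.
\end{proof}

The following theorem needs only $n$ of the conditions which define an extremal vector.

\begin{theorem}\label{thm:main}
Let $t$ be a vertex of the tree, and let $v$ be a vector of weight $\lambda$ in an integrable $\g$-module. Suppose that $\g_{\beta_{j;t}}v=0$ for $j=1,\dots,n$. Then \eqref{eq:main} holds with
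\[
F=\prod_{j=1}^nF_{j;t}^{\,m_j},\qquad m_j=\lambda(\beta_{j;t}^\vee).
\]
\end{theorem}

\begin{proof}
Abbreviate $P=P_t(w_t)$, $N=N_t(w_t)$ and $h=h_t$. Take $M$ as in Lemma \ref{lem:two flags}, and write
\[
Mh^{-1}=PK_-=NK_+,\qquad K_\pm\in\G_\pm .
\]
Then
\begin{equation}\label{eq:error}
N^{-1}P=K_+K_-^{-1}.
\end{equation}

We first show that the error term $K_-$ fixes $v$. By Lemma \ref{lem:halves}(2), both $P$ and $N$ fix $v$. So \eqref{eq:error} gives $K_-^{-1}v=K_+^{-1}v$. The left side is $v$ plus terms of lower weight, and the right side is $v$ plus terms of higher weight. Hence $K_-v=v$, and the element $L=PK_-$ satisfies $Lv=v$.

Next we locate the weights of $L$. Let $\g_\sigma$ be the sum of the root spaces $\g_\mu$ with $\mu\in\sigma_t$. It is a subalgebra, since $\sigma_t$ is a monoid with no nonzero invertible elements. By Lemma \ref{lem:halves}(1), both $P$ and $N$ belong to $\G(\g_\sigma)$. We have
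\[
\g_\sigma=(\g_\sigma\cap\n_+)\oplus(\g_\sigma\cap\n_-),
\]
so $N^{-1}P$ factors inside $\G(\g_\sigma)$ as an element of $\G_+$ times an element of $\G_-$. Such a factorization is unique, because $\G_+\cap\G_-=\{1\}$. Comparing with \eqref{eq:error}, we find $K_-\in\G(\g_\sigma)$. Therefore $L\in\G(\g_\sigma)$, and $L^*v-v$ has all its weights in $\lambda-(\sigma_t\smallsetminus\{0\})$.

Now $M=Lh$ and $h^*=h$, so
\[
A^*Av=M^*Mv=hL^*Lhv=h^\lambda\,hL^*v .
\]
The weight $\lambda$ component of this vector is $h^{2\lambda}v$. On the coroot lattice we have $\lambda=\sum_jm_jg_{j;t}$, by Proposition \ref{prop:facts}(c). So $h^{2\lambda}=\prod_jF_{j;t}^{\,m_j}$ by \eqref{eq:wh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Suppose that the cluster monomial belongs to the seed at $t$ and has exponents $m_j\geq0$. Its $\mathbf g$-vector is $\sum_jm_jg_{j;t}$, and its $F$-polynomial is $\prod_jF_{j;t}^{\,m_j}$. Then $\lambda(\beta_{j;t}^\vee)=m_j\geq0$. An extremal vector of weight $\lambda$ is therefore killed by each $\g_{\beta_{j;t}}$, and Theorem \ref{thm:main} applies.
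\end{proof}

\section{Coxeter double Bruhat cells}\label{sec:cell}

We recall the cluster structure from \cite{RSW1,RSW2}. Let $\omega_i$ be the fundamental weights, so that $\alpha_j=\sum_ic_{ij}\omega_i$ on the maximal torus of $G$. The elements
\begin{equation}\label{eq:generic}
x=\exp(a_1f_1)\cdots\exp(a_nf_n)\;h\;\exp(b_ne_n)\cdots\exp(b_1e_1),
\end{equation}
with $a_i,b_i\in\mathbb C^\times$ and $h$ in the torus, form a dense subset of $G^{c,c^{-1}}$. The initial cluster variables are the functions $h^{\omega_i}$. The $2n$ frozen variables are
\[
a_j\,h^{\omega_j}\prod_{i<j}h^{c_{ij}\omega_i},\qquad
b_j\,h^{\omega_j}\prod_{i<j}h^{c_{ij}\omega_i}\qquad(1\leq j\leq n).
\]
The extended exchange matrix consists of $B$ and two identity blocks. The element $\hat y_j$ of \cite{FZ07} is thus the product of the two frozen variables of index $j$ with $\prod_ih^{b_{ij}\omega_i}$, that is,
\[
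\hat y_j=a_jb_jh^{\alpha_j}.
\]
By the separation formula of \cite{FZ07}, the cluster monomial with $\mathbf g$-vector $(\lambda(\alpha_i^\vee))_i$ and $F$-polynomial $F$ equals $h^\lambda F(\hat y_1,\dots,\hat y_n)$.

\begin{theorem}\label{thm:minor}
Let $(\lambda(\alpha_i^\vee))_i$ be the $\mathbf g$-vector of a cluster monomial on $G^{c,c^{-1}}$. Then every principal generalized minor $\Delta_\lambda$ restricts to this cluster monomial.
\end{theorem}

\begin{proof}
Let $v$ be the extremal vector defining $\Delta_\lambda$, and let $x$ be as in \eqref{eq:generic}. The weight $\lambda$ component of $xv$ is
\[
h^\lambda\sum_{\mathbf r\in\mathbb N^n}\ \prod_j(a_jb_jh^{\alpha_j})^{r_j}\;
f_1^{(r_1)}\cdots f_n^{(r_n)}e_n^{(r_n)}\cdots e_1^{(r_1)}v .
\]
By Theorem \ref{thm:intro}, it equals $h^\lambda F(\hat y_1,\dots,\hat y_n)v$. Applying $\varphi$, we see that the minor and the cluster monomial agree on a dense subset. Both are regular functions, so they agree everywhere.
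\end{proof}

\begin{remark}
The two descriptions of cluster variables can now be compared coefficient by coefficient. Assume that $\det B\neq0$, and give $C$ the orientation $\{(i,j)\mid i<j,\ c_{ij}<0\}$. Let $X$ be the locally free module attached in \cite{Mou} to a non-initial cluster variable obtained by almost sink and source mutations. Since the columns of $B$ are independent, the locally free $F$-polynomial of $X$ is the $F$-polynomial of that variable. If $v$ is an extremal vector whose weight is the $\mathbf g$-vector of the variable, then Theorem \ref{thm:intro} gives
\[
f_1^{(r_1)}\cdots f_n^{(r_n)}e_n^{(r_n)}\cdots e_1^{(r_1)}v
=\chi\bigl(\mathrm{Gr}_{\mathrm{l.f.}}(\mathbf r,X)\bigr)\,v
\]
for every rank vector $\mathbf r$.
\end{remark}

\begin{thebibliography}{RSW2}

\bibitem[Boa]{Boa} P.~Boalch, \emph{$G$-bundles, isomonodromy, and quantum Weyl groups}, Int. Math. Res. Not. (2002), no.~22, 1129--1166.

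\bibitem[BTL]{BTL} T.~Bridgeland and V.~Toledano Laredo, \emph{Stability conditions and Stokes factors}, Invent. Math. \textbf{187} (2012), 61--98.

\bibitem[CZ]{CZ} P.~Caldero and A.~Zelevinsky, \emph{Laurent expansions in cluster algebras via quiver representations}, Mosc. Math. J. \textbf{6} (2006), 411--429.

\bibitem[DX]{DX} B.~Deng and J.~Xiao, \emph{A new approach to Kac's theorem on representations of valued quivers}, Math. Z. \textbf{245} (2003), 183--199.

\bibitem[Fei]{Fei} J.~Fei, \emph{Ramified quivers with potentials, monodromy characters, and cluster bases I}, arXiv:2610.09868.

\bibitem[FZ99]{FZ99} S.~Fomin and A.~Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. \textbf{12} (1999), 335--380.

\bibitem[FZ02]{FZ02} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem[FZ07]{FZ07} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143} (2007), 112--164.

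\bibitem[GLS]{GLS} C.~Gei\ss, B.~Leclerc and J.~Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices V: Caldero--Chapoton formulas}, Proc. Lond. Math. Soc. (3) \textbf{117} (2018), 125--148.

\bibitem[Kac]{Kac} V.~Kac, \emph{Infinite-dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[Kas]{Kas} M.~Kashiwara, \emph{Crystal bases of modified quantized enveloping algebra}, Duke Math. J. \textbf{73} (1994), 383--413.

\bibitem[Mou]{Mou} L.~Mou, \emph{Locally free Caldero--Chapoton functions via reflections}, arXiv preprint, June 2022.

\bibitem[NZ]{NZ} T.~Nakanishi and A.~Zelevinsky, \emph{On tropical dualities in cluster algebras}, Contemp. Math. \textbf{565} (2012), 217--226.

\bibitem[PX]{PX} L.~Peng and J.~Xiao, \emph{Triangulated categories and Kac--Moody algebras}, Invent. Math. \textbf{140} (2000), 563--603.

\bibitem[RS]{RS} N.~Reading and D.~Speyer, \emph{Cambrian frameworks for cluster algebras of affine type}, Trans. Amer. Math. Soc. \textbf{370} (2018), 1429--1468.

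\bibitem[RSW1]{RSW1} D.~Rupel, S.~Stella and H.~Williams, \emph{On generalized minors and quiver representations}, Int. Math. Res. Not. (2020), no.~3, 914--956.

\bibitem[RSW2]{RSW2} D.~Rupel, S.~Stella and H.~Williams, \emph{Affine cluster monomials are generalized minors}, Compos. Math. \textbf{155} (2019), 1301--1326.

\bibitem[ST]{ST} D.~Speyer and H.~Thomas, \emph{Acyclic cluster algebras revisited}, in: Algebras, quivers and representations, Abel Symp. \textbf{8}, Springer, 2013, 275--298.

\bibitem[YZ]{YZ} S.-W.~Yang and A.~Zelevinsky, \emph{Cluster algebras of finite type via Coxeter elements and principal minors}, Transform. Groups \textbf{13} (2008), 855--895.

\end{thebibliography}

\end{document}
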